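# Shading strategies for repeated multi-item auctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A seller who tunes her auction on past bids gives buyers a reason to distort them. With one item, symmetric buyers facing the Myerson auction have an equilibrium with the outcome of a first price auction without reserve. We study a seller who has several items and runs the revenue-maximizing multi-item auction.

We show that, for any number of additive bidders and items and any dependence between item values, every symmetric equilibrium is efficient and gives the seller exactly the revenue of separate first price auctions without reserve. We exhibit an equilibrium for comonotone item values, and an asymptotic one for many i.i.d. items.

Existence for all distributions is special to one item. For every number of bidders and of items, both at least two, some value distribution admits no symmetric equilibrium.

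## 1 Introduction

Advertising platforms sell many slots at a time to the same buyers, day after day. A platform does not know what the slots are worth to them, but it has a long record of their bids. It is tempting to compute the optimal auction from that record as though bids were values. A buyer who anticipates this chooses his bids with an eye on the auction they will produce.

For one item, the result is well understood. Abeille, Calauzènes, El Karoui, Nedelec and Perchet [1] proved that symmetric bidders facing the Myerson auction [10] have an equilibrium in which they bid $\mathbb E[\beta^I(X)\mid X\ge x]$, where $\beta^I$ is the first price strategy. They then earn their first price payoff. Tang and Zeng [15] showed that the single-item game is strategically equivalent to a first price auction, also for asymmetric bidders. The equivalence has been carried over to sponsored search [9] and studied under budgets [8]; see [12] for a survey. In all these works a bidder's value is one number. For several items, the only work we know of is the numerical study [11] of one strategic bidder facing a neural network seller.

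Two obstacles appear with several items. The optimal auction has no known closed form. Moreover, virtual values become Lagrange multipliers of the seller's problem [5, 13], so a bidder who deviates also changes the virtual values of his opponents. The single-item argument relies on these being fixed.

We determine how much of the theorem of [1] survives for additive bidders.

- **The outcome always does.** Every symmetric equilibrium has the first price allocation, payoffs and revenue (Theorem 1).
- **The explicit strategy does for comonotone values.** This contains the theorem of [1]. With many i.i.d. items, submitting the first price bids themselves is an asymptotic equilibrium (Theorem 2).
- **Existence does not.** It fails for some distribution as soon as there are two items (Theorem 3).

For one item, Theorem 1 is essentially a consequence of [15] and of the uniqueness of first price equilibria [7]. The new content concerns two or more items.

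Section 2 describes the model. Section 3 computes the best payoff of one bidder against arbitrary opponents, and Section 4 proves the three theorems. Two technical lemmas are proved in the Appendix.

## 2 Setting

There are $K\ge2$ bidders and $m\ge1$ items, and we write $\kappa=K-1$. Values are additive over items. The value vectors $X^i\in\mathbb R_+^m$ are i.i.d. across bidders and auctions, with law $F$. We assume only that $F$ has a finite mean and continuous marginal cdfs $F_j$.

We drop the bidder index when possible. The *rank* $T_j=F_j(X_j)$ is uniform on $[0,1]$, and $X_j=x_j(T_j)>0$ a.s., where the quantile function $x_j$ is strictly increasing. For $u,v:[0,1]\to\mathbb R^m$ we write $\langle u,v\rangle=\sum_j\int_0^1u_jv_j$. Inequalities between vectors are coordinatewise.

### 2.1 Revenue maximizing auctions

A *rule* consists of a bounded interim allocation $z(b)\in\mathbb R_+^m$ and an interim payment $p(b)$. It is *truthful* for a bid distribution $H$ if, for all $b,b'$ in a set of full $H$-measure,
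$$b\cdot z(b)-p(b)\ge\max\{0,\ b\cdot z(b')-p(b')\}.$$
Truthful rules form a convex cone. The supremum of the right side over $b'$ defines the *utility* $u(b)$ on $\mathbb R^m$. It is nonnegative, nondecreasing, convex and Lipschitz, and $z(b)\in\partial u(b)$ a.s. Along a locally Lipschitz curve $b(s)$, we have $\frac{d}{ds}u(b(s))=z\cdot b'(s)$ for a.e. $s$ and every $z\in\partial u(b(s))$. We call this the envelope formula.

An *auction* allocates each item with total probability at most one, and offers each bidder $i$ a truthful rule $(q^i,p^i)$. Thus the seller optimizes over all Bayesian incentive compatible, interim individually rational mechanisms.

An optimal auction exists when bids are integrable. Indeed, we may assume $0\le p^i(b)\le|b|_1$, after raising all of a bidder's prices by a constant if needed. By Mazur's lemma, any sequence of such auctions has convex combinations converging a.e. to an auction.

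### 2.2 The bidders' game

As in [1, 15], strategies are stationary. A strategy is a possibly randomized map from the value $X$ to an integrable bid $B\in\mathbb R_+^m$. The seller observes the bid distributions and runs an auction that is optimal for them. If there are several, she follows a fixed selection rule; all our results hold for every such rule.

Bidder $i$ earns $\mathbb E[X^i\cdot q^i(B^i)-p^i(B^i)]$. An *equilibrium* is a Nash equilibrium of this game, and it is *symmetric* if all bidders use the same strategy. For $m=1$, the Myerson auction is one possible selection.

### 2.3 The first price benchmark

In a first price auction for item $j$ without reserve, the equilibrium bid at rank $s$ is
$$h_j(s)=s^{-\kappa}\int_0^s x_j(r)\,d(r^\kappa),\qquad\text{so that}\quad (s^\kappa h_j)'=\kappa s^{\kappa-1}x_j. \tag{1}$$
This function is nonnegative, bounded, continuous and strictly increasing. Since $c^\kappa(x_j(s)-h_j(c))=\int_0^c(x_j(s)-x_j(r))\,d(r^\kappa)$, we have
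$$c^\kappa(x_j(s)-h_j(c))\le s^\kappa(x_j(s)-h_j(s))\quad\text{for all }c,s. \tag{2}$$
Write $h(T)=(h_j(T_j))_j$, $\,n^*_j(s)=s^\kappa$, and $y_j^*=T_j^\kappa$ for the efficient interim allocation. With one first price auction per item, each bidder's payment and payoff are
$$P^I=\langle h,n^*\rangle,\qquad U^I=\mathbb E[X\cdot y^*]-P^I.$$
Separate second price auctions without reserve give the same values.

## 3 The case of one strategic bidder

### 3.1 Formulation of the problem

Fix arbitrary bid distributions for bidders $2,\dots,K$. Let $V$ be the supremum of the payoffs of bidder 1.

Let $y\in[0,1]^m$ be a random vector depending on his value and private coin flips. The *residual revenue* $R(y)$ is the most the seller can collect from the other bidders, with rules truthful for them, if she observes $y$ and must leave bidder 1 an interim allocation of at least $y$.

Observing more of bidder 1's information would not help her, since she can average it out. She can also give him exactly $y$, by withholding items. The function $R$ is nonnegative, nonincreasing and concave. By the compactness argument of Section 2.1, it is attained and upper semicontinuous. Define the *price* of $y$ as
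$$\pi(y)=\lim_{t\uparrow1}\frac{R(ty)-R(y)}{1-t}.$$
By concavity, the quotient is nondecreasing in $t$.

### 3.2 A key lemma and its consequence

**Lemma 1.** *Let $f_1,\dots,f_d>0$ sum to one. Let $\Phi_k,q_k\in\mathbb R_+^m$ satisfy $(\Phi_k-\Phi_l)\cdot(q_k-q_l)>0$ for $k\ne l$. There are distinct bids $b_k$ in the convex hull of the $\Phi_k$ such that, for the distribution with mass $f_k$ at $b_k$, every truthful rule satisfies*
$$\sum_kf_kp_k\le\sum_kf_k\,\Phi_k\cdot z_k,$$
*and some truthful rule with $z=q$ achieves equality.*

**Interpretation.** A bidder can choose his own virtual values. In one dimension, [1, 15] achieve this by solving a differential equation. In higher dimension the bids must also depend on the target allocation, and we obtain them from a fixed point (Appendix A).

**Proposition 2.** $V=\sup_y\{\mathbb E[X\cdot y]-\pi(y)\}$. *Moreover, in any optimal auction, bidder 1 pays at least $\pi(q^1(B^1))$ in expectation.*

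*Proof.* Let $(q,p)$ be his rule in an optimal auction. The rule $(tq,tp)$ is also truthful, so optimality gives $t\,\mathbb Ep+R(tq)\le\mathbb Ep+R(q)$. Hence $\mathbb Ep\ge\pi(q)$, and $V$ is at most the supremum. We now prove the reverse inequality.

• **Finitely many classes.** Let bidder 1 sort his information into classes $k=1,\dots,d$, with probabilities $f_k>0$ and mean values $\bar x_k$. All coordinates of $\bar x_k$ are positive. Write $(\Phi,q)=\sum_kf_k\Phi_k\cdot q_k$ and
$$W(\Phi)=\max_{q\in[0,1]^{md}}\{(\Phi,q)+R(q)\}.$$
The function $W$ is convex, and the maximizers form $\partial W(\Phi)$.

Suppose that $\Phi\ge0$ and that the maximizer $q$ is unique. We claim that he can earn $(\bar x-\Phi,q)$. First merge the classes with equal $q_k$, averaging $\Phi$ and $\bar x$ over them. This preserves $(\bar x-\Phi,q)$, and $q$ remains the unique maximizer.

The seller could treat a mass $\varepsilon$ of class $k$ as class $l$, and conversely. This leaves her residual revenue unchanged and lowers $(\Phi,q)$ by $\varepsilon(\Phi_k-\Phi_l)\cdot(q_k-q_l)$. By uniqueness, that amount is positive, so Lemma 1 applies.

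Let him bid $b_k$ in class $k$. An auction giving him $z$ earns at most $(\Phi,z)+R(z)\le W(\Phi)$, and $W(\Phi)$ is achievable. So every optimal auction gives him $q$ and charges him $(\Phi,q)$. This proves the claim.

• **Removing uniqueness.** Let $\Phi\ge0$ and $q\in\partial W(\Phi)$. The point $\Phi'=\Phi+\varepsilon(\bar x-\Phi)$ has positive coordinates. Approach it by points where $W$ is differentiable, and let $q'\in\partial W(\Phi')$ be a limit of their gradients. The claim and the monotonicity of $\partial W$ give
$$V\ge(\bar x-\Phi',q')=(1-\varepsilon)(\bar x-\Phi,q')\ge(1-\varepsilon)(\bar x-\Phi,q).$$
Thus $V\ge(\bar x-\Phi,q)$.

• **Conclusion.** Let $y$ take finitely many values and let $t<1$. The definition of $R$ extends to $(-\infty,1]^{md}$, which contains $ty$ in its interior. So $R$ has a supergradient $-\Phi\le0$ at $ty$, and $ty\in\partial W(\Phi)$. In particular $(1-t)(\Phi,y)\le R(ty)-R(y)$. Therefore
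$$V\ge t\Big(\mathbb E[X\cdot y]-\frac{R(ty)-R(y)}{1-t}\Big). \tag{3}$$
For general $y$, apply (3) to $y^\ell=\lfloor\ell y\rfloor/\ell$. We have $R(y^\ell)\ge R(y)$. With $\theta=1/(\ell(1-t))$, we also have $ty\le(1-\theta)ty^\ell+\theta\mathbf 1$, whence $R(ty^\ell)\le R(ty)/(1-\theta)$ for large $\ell$. So (3) holds for $y$. Let $t\uparrow1$. ∎

## 4 The case of symmetric bidders

### 4.1 Formulation in terms of ranks

Suppose that all opponents of bidder 1 use the same strategy, with bid $B$. Write $Z^\uparrow$ for the quantile function of a random variable $Z$. Let $n:[0,1]\to\mathbb R^m$ be bounded, with nonnegative tail integrals $\int_c^1n_j$. A truthful rule for $B$ is *admissible for $n$* if
$$\int_c^1z_j(B)^\uparrow\le\int_c^1n_j\quad\text{for all }j\text{ and }c.$$
Let $\rho(n)$ be the supremum of $\mathbb Ep$ over admissible rules. It is positively homogeneous, superadditive (hence concave), and nondecreasing in the tail integrals of $n$.

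**Lemma 3.** *Let $n^y_j(c)=c^{\kappa-1}\,\mathbb P(y_j\le c^\kappa)$. Then*
$$R(y)=\kappa\,\rho(n^y),\qquad \kappa\int_c^1n_j^y=1-\mathbb E\max(c^\kappa,y_j).$$
*If an auction offers all $K$ bidders the same rule, that rule is admissible for $n^*$.*

This is a form of Border's condition [4]; the proof is in Appendix B. Note that $n^{y^*}=n^*$.

Call the opponents' strategy *critical* if:

- some truthful rule $(q,p)$ has $q(B)=y^*$ a.s. and $\mathbb Ep=\rho(n^*)$;
- $V\le\mathbb E[X\cdot y^*]-\rho(n^*)$.

**Lemma 4.** *If the strategy is critical, then $\rho(n^*)=P^I$, and every truthful rule for $B$ satisfies*
$$\mathbb E\,p(B)\le\mathbb E[h(T)\cdot z(B)]. \tag{4}$$

*Proof.* • **Directional derivatives.** Put $P=\rho(n^*)$. For bounded $v$, define
$$\|v\|=\max_j\sup_{c<1}\frac{|\int_c^1v_j|}{\int_c^1s^\kappa ds}\le K\|v\|_\infty .$$
Monotonicity and homogeneity give $|\rho(n^*+v)-P|\le P\|v\|$ when $\|v\|\le1$. By concavity, the limit
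$$g(v)=\lim_{\varepsilon\downarrow0}\frac{\rho(n^*+\varepsilon v)-P}{\varepsilon}$$
exists. The functional $g$ is superadditive and $|g(v)|\le P\|v\|$, so it is Lipschitz. Also $g(\pm n^*)=\pm P$ and $g(n)\ge\rho(n)$.

The functional $\langle h,\cdot\rangle$ is Lipschitz too, because $h$ is nonnegative, increasing and bounded. Set
$$G(\zeta)=g(c^{\kappa-1}\zeta)-\langle h,c^{\kappa-1}\zeta\rangle .$$

• **A family of deviations.** Let $\zeta:[0,1]\to\mathbb R^m$ be continuous with $|\zeta(c)|\le Cc$, and define
$$\eta(c)=(\mathcal A\zeta)(c)=2c^2\int_c^1\zeta(r)\,r^{-3}\,dr .$$
Then $|\eta(c)|\le2Cc(1-c)$ and $c\eta'=2(\eta-\zeta)$. So $\eta$ belongs to the same class as $\zeta$, is Lipschitz, and vanishes at $0$ and $1$.

For small $\varepsilon>0$, each $N_j(c)=c+\varepsilon\eta_j(c)$ is an increasing bijection of $[0,1]$. Take $y_j=N_j^{-1}(T_j)^\kappa$. We have $N^{-1}(s)=s-\varepsilon\eta(s)+O(\varepsilon^2)$ uniformly. Integrating by parts with (1) gives
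$$\mathbb E[X\cdot y]=\mathbb E[X\cdot y^*]+2\varepsilon\langle h,c^{\kappa-1}(\eta-\zeta)\rangle+O(\varepsilon^2). \tag{5}$$

To bound $\pi(y)$, write $n=n^y=n^*+\varepsilon c^{\kappa-1}\eta$ and $w=c^\kappa N'\ge0$. Then $2n-w=n^*+2\varepsilon c^{\kappa-1}\zeta$. For $t=e^{-\kappa\tau}$ we have $n^{ty}(c)=c^{\kappa-1}N(\min(1,e^\tau c))$. Since $cN'(c)$ is continuous and nonnegative,
$$n^{ty}\le n+\tau w+o(\tau)\quad\text{uniformly as }\tau\downarrow0 .$$
The error changes tail integrals by a factor $1+o(\tau)$. Superadditivity gives $\rho(n+\tau w)+\tau\rho(2n-w)\le(1+2\tau)\rho(n)$. Since $1-t\sim\kappa\tau$, Lemma 3 yields
$$\pi(y)\le2\rho(n)-\rho(2n-w)=P+2\varepsilon\big[g(c^{\kappa-1}\eta)-g(c^{\kappa-1}\zeta)\big]+o(\varepsilon). \tag{6}$$
By Proposition 2 and criticality, $\mathbb E[X\cdot y]-\pi(y)\le\mathbb E[X\cdot y^*]-P$. Comparing (5) and (6), we get $G(\zeta)\le G(\mathcal A\zeta)$.

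• **Iteration.** The operator $\mathcal A$ is positive, with $\mathcal A1\le1$ and $\mathcal A(1/c)\le2/(3c)$. Hence
$$|\mathcal A^\ell\zeta(c)|\le\|\zeta\|_\infty\min\{1,(2/3)^\ell/c\},$$
and $\|c^{\kappa-1}\mathcal A^\ell\zeta\|\to0$. It follows that $G(\zeta)\le\lim_\ell G(\mathcal A^\ell\zeta)=0$. Taking $\zeta_j(c)=\pm c$ gives $P=P^I$.

A bounded nondecreasing $n\ge0$ is a $\|\cdot\|$-limit of continuous functions vanishing near $0$. Thus $\rho(n)\le g(n)\le\langle h,n\rangle$ for every such $n$.

• **Virtual values.** Let $(q,p^*)$ be the rule given by criticality, and let $(z,p)$ be truthful. Choose uniform variables $T^\varepsilon_j$ with $q_j+\varepsilon z_j=(q_j+\varepsilon z_j)^\uparrow(T_j^\varepsilon)$. The last bound, applied to the rule $(q+\varepsilon z,p^*+\varepsilon p)$, and the rearrangement inequality give
$$P^I+\varepsilon\,\mathbb Ep\le\mathbb E[h(T^\varepsilon)\cdot(q+\varepsilon z)]\le P^I+\varepsilon\,\mathbb E[h(T^\varepsilon)\cdot z].$$
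Since $|(T_j^\varepsilon)^\kappa-T_j^\kappa|\le\varepsilon\|z\|_\infty$, letting $\varepsilon\to0$ proves (4). ∎

### 4.2 The equilibrium outcome

**Theorem 1.** *For all $K\ge2$, $m\ge1$ and $F$, every symmetric equilibrium has the following properties.*

1. *Each item goes a.s. to the bidder who values it most.*
2. *Each bidder pays $P^I$ and earns $U^I$, as in separate first price auctions without reserve.*
3. *The first price bids are virtual values of the equilibrium bids: (4) holds for every truthful rule, with equality for the rules the seller uses.*

**Discussion.** The seller may use bundles, lotteries, entry fees and reserve prices. In a symmetric equilibrium, they earn her nothing beyond the second price revenue. Under truthful bidding her optimal auction earns at least that revenue, so the bidders' average payoff is then at most $U^I$. Property 3 is the multi-item form of the differential equation in [1].

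*Proof.* By Proposition 2, $V$ is the same for all bidders, and in equilibrium each of them earns it. Average the seller's auction over all permutations of the bidders. The result is optimal and offers everyone the same rule $(q,p)$. With $P=\mathbb Ep$, we have $V=\mathbb E[X\cdot q]-P$. Optimality gives $R(q)=\kappa P$, and Proposition 2 gives $\pi(q)\le P$.

By Lemma 3, $(q,p)$ is admissible for $n^*$. This has two consequences:

- $R(y^*)=\kappa\rho(n^*)\ge\kappa P$.
- Each $q_j$ is below $y_j^*$ in the increasing convex order (Appendix B). The tail formula of Lemma 3 then gives $R(ty^*)\le R(tq)$ for all $t\le1$.

Together these show that $R(y^*)=R(q)$, that $\rho(n^*)=P$, and that $\pi(y^*)\le\pi(q)\le P$.

Proposition 2 now gives $V\ge\mathbb E[X\cdot y^*]-P$, that is, $\mathbb E[X\cdot q]\ge\mathbb E[X\cdot y^*]$. So the seller's auction has maximal welfare. Values are positive and ties have probability zero, which proves property 1. Every bidder therefore receives $y^*$ and, since he earns $V$, pays $P$. The strategy is critical, and Lemma 4 gives properties 2 and 3. ∎

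### 4.3 Explicit equilibria

**Theorem 2.**

*(a) Suppose that item values are comonotone: $T_1=\dots=T_m=S$ a.s. Then bidding*
$$B_j=\beta_j(S),\qquad\beta_j(s)=\frac1{1-s}\int_s^1h_j(r)\,dr,$$
*is a symmetric equilibrium.*

*(b) Suppose that item values are i.i.d., with $K$ and the marginal fixed, and that everyone bids $B=h(T)$. As $m\to\infty$, each bidder earns $(1+o(1))U^I$, and no deviation earns more than $(1+O(m^{-1/6}))U^I$.*

**Discussion.** For $m=1$, part (a) is the theorem of [1]. In both parts the opponents' revenue is linear, or nearly so, in their allocation, a property studied in [2]. The optimality of separate sales for regular comonotone types appears in [6], and surplus extraction by an entry fee in [3].

*Proof.* • **Linear revenue deters deviations.** Suppose that
$$\langle h,n\rangle-\Delta\le\rho(n)\le\langle h,n\rangle\quad\text{for all nondecreasing }0\le n\le1 . \tag{7}$$
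We have $\kappa\langle h,n^y\rangle=\sum_j\mathbb E\int_{y_j}^1h_j(v^{1/\kappa})\,dv$. So, for $t<1$,
$$\pi(y)\ge\frac{R(ty)-R(y)}{1-t}\ge\sum_j\mathbb E\big[y_j\,h_j((ty_j)^{1/\kappa})\big]-\frac{\kappa\Delta}{1-t}.$$
Applying (2) with $c^\kappa=ty_j$, and then Proposition 2, we obtain
$$V\le\frac{U^I}t+\frac{\kappa\Delta}{1-t}. \tag{8}$$

• **Part (a).** We have $(1-s)\beta'=\beta-h$. By the envelope formula, a truthful rule satisfies $\mathbb Eu=u(\beta(0))+\mathbb E[(\beta(S)-h(S))\cdot z]$. Hence
$$\mathbb Ep=\mathbb E[h(S)\cdot z]-u(\beta(0)).$$
Any nondecreasing allocation $z=n(S)$ is truthful with the usual item-by-item payments and $u(\beta(0))=0$. With the rearrangement inequality, this gives (7) with $\Delta=0$. Letting $t\to1$ in (8) gives $V\le U^I$.

When all bidders follow $\beta$, revenue is at most $\mathbb E\sum_j\max_ih_j(S^i)$. Equality holds exactly when the allocation is efficient and $u^i(\beta(0))=0$ for all $i$. So every optimal auction gives each bidder $U^I$.

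• **Part (b).** The upper bound in (7) follows from $p\le B\cdot z$. For the lower bound, implement $n_j(T_j)$ item by item. The utilities $u_j$ are independent and lie in $[0,\bar h]$, where $\bar h=h_1(1)$. Add the entry fee $(\sum_j\mathbb Eu_j-\bar hm^{2/3})^+$.

By Chebyshev's inequality, the bidder declines with probability at most $m^{-1/3}$, and the seller then loses at most $2m\bar h$. So (7) holds with $\Delta=3\bar hm^{2/3}$. Since $U^I$ is proportional to $m$, taking $1-t=m^{-1/6}$ in (8) bounds all deviations.

The same construction with $n=n^*$ shows that the optimal revenue is at least $\mathbb E\sum_j\max_iB_j^i-K\Delta$. Hence, measured in bids, both the welfare loss and the bidders' utilities are $o(m)$. The gap between the two highest bids on an item is a.s. positive, and its law does not depend on $m$. So the expected number of items not going to the highest bidder is $o(m)$. By uniform integrability, each bidder's value and payment are within $o(m)$ of their first price counterparts. ∎

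### 4.4 Loss of existence

**Theorem 3.** *For every $K\ge2$ and $m\ge2$, there is a bounded value distribution, whose marginals have positive densities on intervals, with no symmetric equilibrium. For $K=2$, it has no efficient equilibrium at all.*

**Discussion.** In the example, a high value for the first item means low values for the others. Inequality (4) then forces bids from which the seller extracts almost the whole declared surplus. She can do so only at the efficient allocation. When one bidder bids more aggressively, she must leave a first-order rent to his opponents. This lowers the price he pays, while his own loss is of second order.

*Proof.* • **Reduction.** We construct $F$ for which no strategy is critical. By the proof of Theorem 1, this excludes symmetric equilibria.

It also excludes efficient equilibria when $K=2$. In such an equilibrium both bidders receive $y^*$; say that their expected payments satisfy $P^1\ge P^2$. The seller's optimality gives $P^2=R(y^*)=\rho(n^*)$, with $\rho$ computed from the bids of bidder 2. Since $V=\mathbb E[X\cdot y^*]-P^1$, the strategy of bidder 2 is critical.

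• **The distribution.** For $\delta>0$, define the scalar functions
$$h(s)=\int_0^s(r+\delta)^{-\kappa}dr,\qquad x(s)=h(s)+\frac{s}{\kappa(s+\delta)^\kappa},$$
and put $M=h(1)$. Then $x'(s)=(s+\delta)^{-\kappa}\big(1+\frac1\kappa-\frac s{s+\delta}\big)>0$, and (1) holds.

Let $S$ be uniform. Take $T_1=S$ and $\omega_1=1$. For $j\ge2$, take $T_j=1-S$ and $\omega_j=1/(m-1)$. Set $X_j=\omega_jx(T_j)$. The vector of first price bids is $\Phi(S)$, where
$$\Phi(s)=\big(h(s),\ \omega_2h(1-s),\dots,\omega_mh(1-s)\big).$$
As $\delta\to0$, we have $M\to\infty$, $U^I\to1/\kappa$, and
$$h-M\to\tilde h(s)=-\int_s^1r^{-\kappa}dr,\qquad x-M\to\tilde x(s)=\tilde h(s)+\frac{s^{1-\kappa}}\kappa .$$
Suppose that a critical strategy exists along a sequence $\delta\to0$. By Lemma 4, inequality (4) holds and $V\le U^I$.

• **The bids are pinned down.** Apply (4) to the rule that offers an allocation $w\ge0$ at a single price above $\max_s\Phi(s)\cdot w$. It shows that almost no bid accepts. Hence, a.s., $B\cdot w\le\max_s\Phi(s)\cdot w$ for all $w\ge0$.

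By separation, $B$ lies below a convex combination of points $\Phi(s)$. The curve $(h(s),h(1-s))$ is the graph of a concave function, so $B\le\Phi(S')$ with $S'=h^{-1}(B_1)$. Define
$$\Gamma=(\Phi(S')-\Phi(S))\cdot y^*=\int_S^{S'}\Big[\Big(\frac S{r+\delta}\Big)^\kappa-\Big(\frac{1-S}{1-r+\delta}\Big)^\kappa\Big]dr .$$
The integrand decreases in $r$, vanishes at $r=S+\delta(2S-1)$, and has modulus at most $1$ at $r=S$. Thus $\Gamma\le\delta$.

Individual rationality of the critical rule gives $\mathbb E[\Phi(S)\cdot y^*]=P^I\le\mathbb E[B\cdot y^*]$. Therefore
$$\mathbb E[(\Phi(S')-B)\cdot y^*]+\mathbb E[\delta-\Gamma]\le\delta,$$
and both integrands are nonnegative. For fixed $S\in(0,1)$, $\Gamma$ is concave in $S'$. It converges locally uniformly on $(0,1)$ to a function with a strict maximum $0$ at $S'=S$. So $S'\to S$ and $\Phi(S')-B\to0$ in probability. Writing $\tilde B=B-M\omega\le0$, we conclude that, in probability,
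$$\tilde B\to\tilde b(S),\qquad\text{where }\ \tilde b(s)=\big(\tilde h(s),\ \omega_2\tilde h(1-s),\dots,\omega_m\tilde h(1-s)\big).$$

• **A deviation.** Fix $\gamma>1$ such that $\alpha=\kappa/\gamma>\kappa-2$, and take $y_j=T_j^\alpha$. Then $n^y_j(c)=n(c)=c^{\kappa+\gamma-1}$, with integral $\bar n=1/(\kappa+\gamma)$. Since $n^{ty}\le t^{-\gamma/\kappa}n^y$, Lemma 3 gives $\pi(y)\le\gamma\rho(n^y)$.

Proposition 2 now gives $\gamma\rho(n^y)\ge\mathbb E[X\cdot y]-U^I$. Let $(z,p)$ be admissible for $n^y$ with $\mathbb Ep\ge\rho(n^y)-\delta$, and let $u$ be its utility. Using $\sum_j\omega_j=2$, $\int_0^1 s^\alpha ds=\gamma\bar n$ and dominated convergence,
$$\liminf_{\delta\to0}\ \gamma\,(\mathbb Ep-2M\bar n)\ \ge\ 2\int_0^1\tilde x(s)s^\alpha ds-\frac1\kappa . \tag{9}$$
On the other hand,
$$\mathbb Ep-2M\bar n=\mathbb E[\tilde B\cdot z]-\mathbb Eu(B)-M\sum_j\omega_j(\bar n-\mathbb Ez_j),$$
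and each of the three terms is nonpositive. By (9), $\mathbb Eu(B)$ stays bounded and $\mathbb Ez_j\to\bar n$.

• **Passing to the limit.** We have $z\in[0,1]^m$, so the functions $u(M\omega+\cdot)$ are uniformly Lipschitz. They are also locally bounded, because $\mathbb Eu(B)$ is bounded and $\tilde B$ is tight. Along a subsequence, they converge locally uniformly to a convex nondecreasing $\tilde u\ge0$, and $(S,\tilde B,z)$ converges in law to some $(S,\tilde b(S),z)$.

In the limit, $z\in\partial\tilde u(\tilde b(S))$ a.s., $\int_c^1z_j^\uparrow\le\int_c^1n$, and $\mathbb Ez_j=\bar n$. Put $v(s)=\tilde u(\tilde b(s))$, which lies in $[0,\tilde u(0)]$. Fatou's lemma gives
$$\limsup\ (\mathbb Ep-2M\bar n)\le\mathbb E[\tilde b(S)\cdot z]-\int_0^1v . \tag{10}$$

• **The rent.** Choose $\mu>0$, depending only on $\kappa$, and set
$$J(s)=\mu\,s^\kappa(1-s)^\kappa(2s-1),\qquad\varphi(s)=\tilde h(s)-\mu(1-s)^\kappa(2s-1).$$
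For $\mu$ small enough, $|J'|\le1$ and $\varphi$ is increasing.

Let $\bar z=\sum_{j\ge2}\omega_jz_j$. The envelope formula gives $v'(S)=z_1S^{-\kappa}-\bar z(1-S)^{-\kappa}$ a.s. Also $\int v\ge-\int J'v=\int Jv'$. So the right side of (10) is at most
$$\mathbb E[\varphi(S)z_1+\varphi(1-S)\bar z]\le2\int_0^1\varphi\,n .$$
The last step is the rearrangement inequality, which holds although $\varphi$ may be negative because $\mathbb Ez_j=\bar n$.

• **Conclusion.** Combining this bound with (9) gives $f(\gamma)+2\mu\gamma I(\gamma)\le1/\kappa$, where
$$f(\gamma)=2\int_0^1\tilde x\,s^\alpha\,ds-2\gamma\int_0^1\tilde h\,n=\frac{2(\alpha+1-\kappa)}{\kappa(\alpha+1)(\alpha+2-\kappa)}+\frac{2\gamma}{(\kappa+\gamma)(\gamma+1)},$$
$$I(\gamma)=\int_0^1(1-s)^\kappa(2s-1)\,n(s)\,ds=\frac{\gamma-1}{2\kappa+\gamma+1}\,\mathrm{Beta}(\kappa+\gamma,\kappa+1).$$
We have $f(1)=1/\kappa$. At $\gamma=1$, the two fractions in $f$ have derivatives $\mp\frac{\kappa-1}{2(\kappa+1)^2}$, so $f'(1)=0$. Since $I(1)=0$ and $I'(1)>0$, the inequality fails for $\gamma$ slightly above $1$. Hence no strategy is critical when $\delta$ is small. ∎

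### 4.5 Future work

We have not characterized the distributions that admit a symmetric equilibrium. In particular, exact existence for a fixed number of independent items is open. Asymmetric equilibria are covered only by the last statement of Theorem 3. Our proofs use independence across bidders and Bayesian incentive constraints, so they do not apply to correlated bidders or to a seller restricted to dominant strategy auctions.

## 5 Conclusion

When symmetric additive buyers reach a symmetric equilibrium, a seller who optimizes on their bids earns exactly the revenue of one simple auction per item, with no reserve price. This extends the conclusion of [1] to any number of items. With two or more items, optimizing has a further drawback: such an equilibrium may not exist, whereas the simple auctions always have one.

## Appendix

### A Proof of Lemma 1

We use the flow description of virtual values from [5] in reverse: the virtual values are given, and we solve for the bids.

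• **Flows.** Add a node $0$, whose allocation and payment are always zero. A *flow* is a family $\lambda_{kl}\ge0$, for $1\le k\le d$ and $0\le l\le d$ with $l\ne k$, such that
$$\sum_l\lambda_{kl}=f_k+\sum_{l\ge1}\lambda_{lk}.$$
Define $b=b(\lambda)$ by the equivalent equations
$$f_k(b_k-\Phi_k)=\sum_{l\ge1}\lambda_{lk}(b_l-b_k),\qquad\Big(\sum_l\lambda_{kl}\Big)b_k-\sum_{l\ge1}\lambda_{lk}b_l=f_k\Phi_k. \tag{11}$$
The system is strictly diagonally dominant, so $b(\lambda)$ is unique and continuous. If $k$ maximizes $w\cdot b_k$, the first form gives $w\cdot b_k\le w\cdot\Phi_k$. So every $b_k$ lies in the convex hull of the $\Phi_l$.

For any $(z,p)$, let $\sigma_{kl}=(b_k\cdot z_k-p_k)-(b_k\cdot z_l-p_l)$. Truthfulness means $\sigma\ge0$. The second form of (11) gives
$$\sum_{k,l}\lambda_{kl}\sigma_{kl}=\sum_kf_k(\Phi_k\cdot z_k-p_k). \tag{12}$$
This proves the inequality of the lemma for every flow. It remains to find $\lambda$ and $p$ such that, with $z=q$, we have $\sigma\ge0$ and $\lambda_{kl}\sigma_{kl}=0$ for all $k,l$.

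The bids are then distinct. If $b_k=b_l$, exchanging the options of $k$ and $l$ on a small mass would preserve $\sigma\ge0$ and the revenue, while lowering $\sum_kf_k\Phi_k\cdot z_k$. This contradicts (12).

• **A fixed point.** Impose the capacities $\lambda_{kl}\le\Lambda$ for $l\ge1$. These flows form a nonempty compact convex set. By Kakutani's theorem, some $\lambda$ is a minimum cost flow in this set for the costs $b_k(\lambda)\cdot(q_k-q_l)$.

Linear programming duality gives prices $p$ such that, with $z=q$:

- $\sigma_{kl}\ge0$ on unsaturated edges, which include all edges into $0$;
- $\sigma_{kl}\le0$ on edges with positive flow.

If no edge is saturated, we are done. Suppose instead that some edge is saturated along a sequence $\Lambda\to\infty$.

• **Heavy edges.** The prices stay bounded. Indeed $p_k\le b_k\cdot q_k$, and a path of positive flow from $k$ to $0$ bounds $p_k$ from below.

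Decompose $\lambda$ into paths of total weight one and simple cycles. Pass to a subsequence along which $b$ and $p$ converge, and all these weights converge in $[0,\infty]$. Call an edge *heavy* if its flow tends to infinity. Each heavy edge lies on a cycle of heavy edges. So there is a strongly connected component $A$ of heavy edges with $|A|\ge2$, and all edges entering or leaving $A$ have bounded flow.

Multiply the first form of (11) by $2b_k$ and sum over $k$. This gives
$$\sum_{k,l\ge1}\lambda_{lk}|b_l-b_k|^2=\sum_k(f_k-\lambda_{k0})|b_k|^2-2\sum_kf_k(b_k-\Phi_k)\cdot b_k,$$
which is bounded. Hence the $b_k$ with $k\in A$ have a common limit $\bar b$. Since $\sigma\le0$ on heavy edges and $A$ is strongly connected, $\bar b\cdot q_k-p_k$ is constant on $A$ in the limit.

• **Contradiction.** We have $\sum_{k,l\in A}\lambda_{kl}\sigma_{kl}\le0$. By (11), this sum equals
$$\sum_{k\in A}\Big[f_k(\Phi_k\cdot q_k-p_k)+\sum_{l\notin A,\,l\ge1}\lambda_{lk}(b_l\cdot q_k-p_k)-\sum_{l\notin A}\lambda_{kl}(b_k\cdot q_k-p_k)\Big].$$
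Every term now has a finite limit. Flow conservation cancels the constant $\bar b\cdot q_k-p_k$, and in the limit we obtain
$$\sum_{k\in A}D_k\cdot q_k\le0,\qquad D_k=f_k(\Phi_k-\bar b)+\sum_{l\notin A,\,l\ge1}\lambda_{lk}(b_l-\bar b).$$
Summing (11) over $A$ gives $\sum_{k\in A}D_k=0$. We may therefore replace $q_k$ by $q_k-\bar q$, where $\bar q$ is the $f$-weighted mean of $q$ on $A$.

Consider an entering edge $(l,k)$ with positive limiting flow. All edges from $l$ into $A$ are eventually unsaturated, so $\sigma_{lk}\le0\le\sigma_{lk'}$ for every $k'\in A$. Thus $q_k$ maximizes $(b_l-\bar b)\cdot q_{k'}$ over $k'\in A$, and $(b_l-\bar b)\cdot(q_k-\bar q)\ge0$. It follows that
$$0\ge\sum_{k\in A}f_k(\Phi_k-\bar b)\cdot(q_k-\bar q)=\frac{\sum_{k,l\in A}f_kf_l\,(\Phi_k-\Phi_l)\cdot(q_k-q_l)}{2\sum_{k\in A}f_k}>0,$$
a contradiction. ∎

### B Proof of Lemma 3

We use the following fact [14, Section 4.A]. For integrable $Z$ and $Z'$, these statements are equivalent:

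- $\int_c^1Z^\uparrow\le\int_c^1Z'^\uparrow$ for all $c$;
- $\mathbb E\psi(Z)\le\mathbb E\psi(Z')$ for all increasing convex $\psi$ (the increasing convex order);
- there is a coupling with $\mathbb E[Z'\mid Z]\ge Z$.

The tail formula of the lemma follows from the substitution $v=s^\kappa$.

• **Upper bound on $R$.** By averaging over permutations, we may assume that all opponents receive the same rule $(z,p)$. Fix $j$ and $c$. Mark each opponent on an event of probability $1-c$ on which his $z_j$ is largest, and mark bidder 1 when $y_j>c^\kappa$. Item $j$ can go to a marked bidder only if someone is marked, so
$$\mathbb E[y_j\mathbf 1_{y_j>c^\kappa}]+\kappa\int_c^1z_j^\uparrow\le1-c^\kappa\,\mathbb P(y_j\le c^\kappa).$$
By the tail formula, this says that the rule is admissible for $n^y$. Marking all $K$ bidders in the first way gives $K\int_c^1q_j^\uparrow\le1-c^K$ for a common rule $(q,p)$. This is the last statement of the lemma.

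• **Lower bound on $R$.** Let $(z,p)$ be admissible for $n^y$, which is nondecreasing. By the coupling above, the seller can draw from each opponent's bid, independently across opponents, a uniform label $C^i_j$ with $\mathbb E[n_j^y(C_j^i)\mid B^i]\ge z_j(B^i)$.

She gives bidder 1 the label $y_j^{1/\kappa}$ and assigns item $j$ to the highest label. Bidder 1 then wins with probability $y_j$, and an opponent with label $c$ wins with probability $n_j^y(c)$ for a.e. $c$. By withholding the item with a suitable probability, she gives each opponent exactly $z_j$. She thus collects $\kappa\,\mathbb Ep$. ∎
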